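\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\sH}{\mathfrak H}
\newcommand{\sK}{\mathfrak K}
\newcommand{\sL}{\mathfrak L}
\newcommand{\sN}{\mathfrak N}
\newcommand{\cH}{\mathcal H}
\newcommand{\dC}{\mathbb C}
\newcommand{\dR}{\mathbb R}
\newcommand{\cmr}{\dC\setminus\dR}
\newcommand{\bR}{\mathbf R}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\uphar}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized resolvents and admissibility]
{Generalized resolvents and admissibility\\ via Green's identity}
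\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derkach, Hassi, Malamud, and de Snoo showed that the selfadjoint exit space
extensions of a symmetric operator are the couplings of a boundary triplet with
boundary relations, that the Weyl families of these relations are the parameters
in the Kre\u{\i}n-Naimark formula, and that two limit conditions on the
parameter single out the extensions which are operators. A short proof of this
result is given, for arbitrary Nevanlinna families and arbitrary equal defect
numbers. The coupling appears as an inverse image under a mapping which
preserves Green's form. The limit conditions are read off from one identity for
the generalized resolvent, which also shows what each condition means by itself.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed symmetric operator $A$ in a Hilbert space $\sH$. Its domain may
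fail to be dense, and its defect numbers are equal, possibly infinite. A
selfadjoint relation $\wt A\supset A$ in a Hilbert space $\sH\oplus\sK$ produces
a \textit{generalized resolvent} $\bR_\lambda=P_\sH(\wt A-\lambda)^{-1}\uphar\sH$
of $A$. All such functions are listed by the Kre\u{\i}n-Naimark formula
\begin{equation}\label{KN}
 \bR_\lambda=(A_0-\lambda)^{-1}
 -\gamma(\lambda)\bigl(M(\lambda)+\tau(\lambda)\bigr)^{-1}\gamma(\bar\lambda)^*,
\end{equation}
in which $\tau$ runs through the Nevanlinna families; see
\cite{Kr,Na1,KL,LT}. The remaining objects in \eqref{KN} come from a boundary
triplet. To introduce them, write $\wh f=\{f,f'\}$ for a pair of vectors in any
Hilbert space, and put
\begin{equation}\label{form}
 [\wh f,\wh g]=(f',g)-(f,g').
\end{equation}

\begin{definition}[\cite{GG,Ma}]
A \textit{boundary triplet} $\Pi=\{\cH,\Gamma_0,\Gamma_1\}$ for the adjoint
relation $A^*$ is formed by a Hilbert space $\cH$ and a linear surjection
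$\Gamma=\{\Gamma_0,\Gamma_1\}:A^*\to\cH^2$ which obeys Green's identity
$[\wh f,\wh g]=[\Gamma\wh f,\Gamma\wh g]$, $\wh f,\wh g\in A^*$. One sets
$A_j=\ker\Gamma_j$, $j=0,1$.
\end{definition}

\begin{definition}[\cite{DM1,Ma}]\label{Weyl}
For $\lambda\in\rho(A_0)$ the \textit{$\gamma$-field} and the \textit{Weyl
function} of $\Pi$ are determined by $\gamma(\lambda)\Gamma_0\wh f=f$ and
$M(\lambda)\Gamma_0\wh f=\Gamma_1\wh f$, where $\wh f=\{f,\lambda f\}\in A^*$.
\end{definition}

The main result of Derkach, Hassi, Malamud, and de Snoo in \cite{DHMS3} has
three parts.
\begin{enumerate}
\item[(a)] The minimal selfadjoint extensions $\wt A$ of $A$ are exactly the
couplings of $\Pi$ with minimal boundary relations $\chi$
\cite[Theorem~6.3, Proposition~6.4]{DHMS3}.
\item[(b)] The parameter of $\wt A$ in \eqref{KN} is the Weyl family of $\chi$,
and \eqref{KN} is a bijection between generalized resolvents and Nevanlinna
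families \cite[Theorems~7.1, 7.2]{DHMS3}.
\item[(c)] The minimal extension $\wt A$ is an operator precisely when
\begin{equation}\label{adm}
 \lim_{y\uparrow\infty}\frac{(\tau(iy)+M(iy))^{-1}}{y}=0,\qquad
 \lim_{y\uparrow\infty}\frac{(\tau(iy)^{-1}+M(iy)^{-1})^{-1}}{y}=0.
\end{equation}
The first condition is enough if $A_0$ is an operator, and the second is enough
if $A_1$ is an operator \cite[Theorem~7.5]{DHMS3}.
\end{enumerate}

The coupling method was introduced in \cite{DHMS1} for uniformly strict $\tau$.
Its general form in \cite{DHMS3} rests on a theory of products of unitary
relations in Kre\u{\i}n spaces. For (c) one then builds a second boundary
relation on the doubled space $\cH^2$, computes its block Weyl function,
realizes the diagonal blocks as Weyl functions of intermediate extensions, and
applies a criterion based on their integral representations. The monograph
\cite{BHS} treats \eqref{KN} by means of reproducing kernel spaces. An explicit
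construction of $\wt A$ for densely defined $A$ with defect numbers $(1,1)$ is
given in \cite{Gu}, and the coupling method is carried over to isometric
operators in Pontryagin spaces in \cite{BDH}.

The purpose of this note is to prove (a)--(c) with none of these constructions.
Two observations are used. First, the mapping $\Gamma\oplus I$ is onto and
preserves the form \eqref{form}, and a coupling is just the inverse image of a
selfadjoint relation under it. Second, the generalized resolvent should be
tested on the vectors $f'-\lambda f$ with $\wh f\in A^*$. For $\wh f\in A_0$,
for instance, \eqref{KN} and Green's identity give
\[
 -\bigl((M(\lambda)+\tau(\lambda))^{-1}\Gamma_1\wh f,\Gamma_1\wh f\bigr)
 =\bigl(\bR_\lambda(f'-\lambda f)-f,\;f'-\bar\lambda f\bigr).
\]
After division by $\lambda=iy$ the right side tends to $\|P_\infty f\|^2$, where
$P_\infty$ is the orthogonal projection onto the multivalued part $\mul\wt A$.
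Hence the first condition in \eqref{adm} says that $\mul\wt A\perp\dom A_0$. In
the same way the second says that $\mul\wt A\perp\dom A_1$. Since
$\dom A_0+\dom A_1$ is dense in $\sH$, all of (c) follows at once.

Section~2 fixes the terminology and proves what is needed about boundary
triplets, including the first observation. Section~3 deals with boundary
relations; a proof of the realization theorem of \cite{DHMS2} is included, so
that no part of the argument is left to a citation of that theory. Part (a) is
obtained in Section~4. Parts (b) and (c) are obtained in Section~5, together
with the Langer-Textorius criterion. The tools taken for granted are the
elementary facts on relations recalled in Section~2, the open mapping and closed
graph theorems, and the scalar Herglotz representation. Separability is not
assumed.

\section{Preliminaries}

\subsection{Linear relations in Hilbert spaces}
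For the facts in this subsection see \cite[Chapter~1]{BHS}. Inner products are
linear in the first entry, and $[\cH]$ is the algebra of bounded operators on
$\cH$. A relation $T$ in $\sL$ is a linear subspace of $\sL^2$, operators are
identified with their graphs, and $\mul T=\{f':\{0,f'\}\in T\}$. The adjoint
$T^*$ is the annihilator of $T$ for the nondegenerate form \eqref{form}. Thus
$T^{**}$ is the closure of $T$, and $(\dom T)^\perp=\mul T^*$. The notation
$\wh f\oplus\wh k$ stands for $\{f\oplus k,f'\oplus k'\}$.

A relation $T$ in $\cH$ is \textit{dissipative} if $\IM(u',u)\ge0$ for
$\wh u\in T$, and \textit{accumulative} if $-T$ is dissipative. A dissipative
$T$ is maximal if and only if $(T+\mu)^{-1}\in[\cH]$ for one, and then for
every, $\mu\in\dC_+$.

By the spectral theorem the selfadjoint relations $B$ in $\sL$ correspond to the
projection valued measures $E$ on $\dR\cup\{\infty\}$ through
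$(B-\lambda)^{-1}=\int_\dR(t-\lambda)^{-1}dE(t)$. Here $E(\{\infty\})$ projects
onto $\mul B$. Therefore $E(\{\infty\})(B-\lambda)^{-1}=0$, and dominated
convergence gives
\begin{equation}\label{infty}
 (B-iy)^{-1}\to0,\qquad I+iy(B-iy)^{-1}\to E(\{\infty\})
 \quad\text{strongly as } y\uparrow\infty .
\end{equation}

A selfadjoint relation $B$ in $\sL\oplus\sK$ is \textit{minimal} with respect to
$\sL$ if $\sL$ and the subspaces $(B-\lambda)^{-1}\sL$, $\lambda\in\cmr$, span a
dense subspace. Equivalently, the subspaces $P_\sK(B-\lambda)^{-1}\sL$ span a
dense subspace of $\sK$. By the resolvent identity the closed span of $\sL$ and
all $(B-\lambda)^{-1}\sL$ always reduces $B$. So $B$ can be cut down to a
minimal relation without changing $P_\sL(B-\lambda)^{-1}\uphar\sL$. The same
identity expresses the inner products of the spanning vectors through this
compressed resolvent. Hence the latter determines a minimal $B$ up to a unitary
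equivalence which fixes the vectors of $\sL$.

\subsection{Nevanlinna families}
Relations $\tau(\lambda)$, $\lambda\in\cmr$, in $\cH$ form a \textit{Nevanlinna
family} when:
\begin{enumerate}
\item[(N1)] $\tau(\lambda)$ is maximal dissipative on $\dC_+$ and maximal
accumulative on $\dC_-$;
\item[(N2)] $\tau(\lambda)^*=\tau(\bar\lambda)$;
\item[(N3)] $(\tau(\lambda)+\mu)^{-1}$ is holomorphic in $\lambda\in\dC_\pm$ for
some $\mu\in\dC_\pm$.
\end{enumerate}
Assume (N1) and put $W_\mu=(\tau(\lambda)+\mu)^{-1}$. For $\mu,\nu$ in the
half-plane of $\lambda$, the resolvent identity shows that $I+(\nu-\mu)W_\mu$
has the inverse $I-(\nu-\mu)W_\nu$ and that
$W_\nu=W_\mu(I+(\nu-\mu)W_\mu)^{-1}$. Taking one of $\mu,\nu$ equal to $\lambda$
and keeping the other fixed, one sees that (N3) is equivalent to:
\begin{enumerate}
\item[(N3$'$)] $(\tau(\lambda)+\lambda)^{-1}$ is holomorphic on $\cmr$.
\end{enumerate}

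\subsection{Boundary triplets}
From now on $A$ and $\Pi$ are fixed. Up to and including Lemma~\ref{key}, $A$
may be a closed symmetric relation. Given a Hilbert space $\sK$, define
\[
 \Lambda:A^*\oplus\sK^2\to(\cH\oplus\sK)^2,\qquad
 \Lambda(\wh f\oplus\wh k)=\Gamma\wh f\oplus\wh k .
\]

\begin{lemma}\label{pull}
One has $\ker\Lambda=A$, and $\Lambda^{-1}(\Theta)^*=\Lambda^{-1}(\Theta^*)$ for
every relation $\Theta$ in $\cH\oplus\sK$. The inverse image
$\Theta\mapsto\Lambda^{-1}(\Theta)$ maps the selfadjoint relations in
$\cH\oplus\sK$ bijectively onto the selfadjoint extensions of $A$ in
$\sH\oplus\sK$.
\end{lemma}

\begin{proof}
Regard $A$ as a relation in $\sH\oplus\sK$; there its adjoint is
$A^*\oplus\sK^2$. The mapping $\Lambda$ is onto and preserves the form
\eqref{form}. So its kernel is the annihilator of $A^*\oplus\sK^2$, which is
$A$. Hence $\Theta\mapsto\Lambda^{-1}(\Theta)$ is a bijection onto the relations
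between $A$ and $A^*\oplus\sK^2$, and every selfadjoint extension of $A$ is
among these. Since $\Lambda^{-1}(\Theta)\supset A$, its adjoint lies in
$A^*\oplus\sK^2$. An element $x$ of that space annihilates
$\Lambda^{-1}(\Theta)$ exactly when $\Lambda x$ annihilates $\Theta$.
\end{proof}

The case $\sK=\{0\}$ shows that $\ker\Gamma=A$ and that $A_0$, $A_1$ are
selfadjoint. Since $\Gamma$ is onto,
\begin{equation}\label{trans}
 \Gamma_1(A_0)=\Gamma_0(A_1)=\cH,\qquad \dom A^*=\dom A_0+\dom A_1 .
\end{equation}
Moreover, $\Gamma$ is bounded on $A^*\subset\sH^2$ by the closed graph theorem:
if $\wh f_n\to0$ and $\Gamma\wh f_n\to\wh u$, then $[\wh u,\Gamma\wh g]=0$ for
all $\wh g\in A^*$, so that $\wh u=0$. The next lemma is standard; cf.
\cite{DM1,Ma}.

\begin{lemma}\label{bvp}
Let $\lambda\in\rho(A_0)$. For $h\in\sH$ and $u\in\cH$ there is exactly one
$\wh f\in A^*$ with $f'-\lambda f=h$ and $\Gamma_0\wh f=u$. It satisfies
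\begin{equation}\label{sol}
 f=(A_0-\lambda)^{-1}h+\gamma(\lambda)u,\qquad
 \Gamma_1\wh f=\gamma(\bar\lambda)^*h+M(\lambda)u .
\end{equation}
The operators $\gamma(\lambda)$, $M(\lambda)$ are bounded and
$M(\lambda)^*=M(\bar\lambda)$. Furthermore, $\gamma(\bar\lambda)^*$ has a bounded
right inverse and $\gamma(\lambda)$ has a bounded left inverse.
\end{lemma}

\begin{proof}
Take any element of $A^*$ on which $\Gamma_0$ equals $u$. As
$\lambda\in\rho(A_0)$, exactly one correction from $A_0$ makes $f'-\lambda f$
equal to $h$. Thus $\wh f\mapsto\{h,u\}$ is a bounded bijection, and its inverse
is bounded. With $h=0$ this justifies Definition~\ref{Weyl} and gives the
boundedness of $\gamma(\lambda)$ and $M(\lambda)$. The first formula in
\eqref{sol} follows by linearity. Green's identity with
$\wh g=\{\gamma(\bar\lambda)v,\bar\lambda\gamma(\bar\lambda)v\}$ reads
\[
 (h,\gamma(\bar\lambda)v)=(\Gamma_1\wh f,v)-(u,M(\bar\lambda)v),\qquad v\in\cH .
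\]
For $h=0$ it gives $M(\lambda)=M(\bar\lambda)^*$, and then for general $h$ it
gives the second formula. For $u=0$ that formula and \eqref{trans} show that
$\gamma(\bar\lambda)^*$ is onto, so it has a bounded right inverse. Replace
$\lambda$ by $\bar\lambda$ and take adjoints to get the last assertion.
\end{proof}

\section{Boundary relations and Weyl families}

\subsection{Definitions and the main transform}

\begin{definition}[\cite{DHMS2}]\label{BR}
A linear subspace $\chi\subset\sK^2\times\cH^2$ is a \textit{boundary relation}
if
\[
 \{\wh l,\wh v\}\in\chi\quad\Longleftrightarrow\quad
 [\wh k,\wh l]=[\wh u,\wh v]\ \text{ for all }\{\wh k,\wh u\}\in\chi .
\]
Its \textit{Weyl family} $\tau(\lambda)$ and its defect spaces $\sN_\lambda$ are
\[
 \tau(\lambda)=\{\wh u:\{\{k,\lambda k\},\wh u\}\in\chi\text{ for some }k\},
 \qquad \sN_\lambda=\{k:\{k,\lambda k\}\in\dom\chi\}.
\]
One calls $\chi$ \textit{minimal} if the spaces $\sN_\lambda$, $\lambda\in\cmr$,
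span a dense subspace of $\sK$.
\end{definition}

The choice $\wh v=0$ shows that $S:=\ker\chi$ equals $(\dom\chi)^*$. So $S$ is
closed and symmetric, and $\dom\chi$ is dense in $S^*$. Thus $\chi$ is a
boundary relation \textit{for $S^*$} in the sense of
\cite[Definition~3.1]{DHMS3}.

Following \cite{DHMS2}, attach to a subspace $\chi\subset\sK^2\times\cH^2$ its
\textit{main transform}
\[
 \Theta_\chi=\bigl\{\{u,-u'\}\oplus\wh k:\ \{\wh k,\wh u\}\in\chi\bigr\},
\]
a relation in $\cH\oplus\sK$. The form \eqref{form} of two such elements is
$[\wh k,\wh l]-[\wh u,\wh v]$. Hence $\chi$ is a boundary relation if and only
if $\Theta_\chi$ is selfadjoint. In that case, for $w\in\cH$ and
$\lambda\in\cmr$, the equality $(\Theta_\chi-\lambda)^{-1}w=u\oplus k$ means
that $\{\{k,\lambda k\},\{u,-w-\lambda u\}\}\in\chi$. Therefore
\begin{equation}\label{main}
 P_\cH(\Theta_\chi-\lambda)^{-1}\uphar\cH=-(\tau(\lambda)+\lambda)^{-1},\qquad
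 P_\sK(\Theta_\chi-\lambda)^{-1}\cH=\sN_\lambda .
\end{equation}
In particular, $\chi$ is minimal exactly when $\Theta_\chi$ is minimal with
respect to $\cH$.

\subsection{Realization theorem}
The following form of Herglotz's theorem will be used; see
\cite[Section~3.4]{Te}. If $\varphi$ is holomorphic on $\dC_+$, with
$\IM\varphi\ge0$ and $|\varphi(\lambda)|\le c/\IM\lambda$, then
$\varphi(\lambda)=\int_\dR(t-\lambda)^{-1}d\sigma(t)$ for a positive measure
$\sigma$ of mass at most $c$. A complex measure is determined by the values of
this integral on $\cmr$.

\begin{theorem}[\cite{DHMS2}]\label{real}
The Weyl families of boundary relations are Nevanlinna families, and each
Nevanlinna family is the Weyl family of a minimal boundary relation.
\end{theorem}

\begin{proof}
In both directions put $F(\lambda)=-(\tau(\lambda)+\lambda)^{-1}$. Let $\tau$ be
a Weyl family. If $\{\{k,\lambda k\},\wh u\}\in\chi$, then
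$\IM(u',u)=\IM\lambda\,\|k\|^2$. By \eqref{main}, $F$ is a holomorphic
$[\cH]$-valued function with $F(\lambda)^*=F(\bar\lambda)$. These facts give
(N1), (N2), and (N3$'$).

Conversely, let $\tau$ be a Nevanlinna family. Then $F$ is again holomorphic and
$F(\lambda)^*=F(\bar\lambda)$. For $\lambda\in\dC_+$ and $u=F(\lambda)w$ one has
$\{u,-w-\lambda u\}\in\tau(\lambda)$, whence
\[
 \IM(F(\lambda)w,w)\ge\IM\lambda\,\|F(\lambda)w\|^2,\qquad
 \|F(\lambda)\|\le1/\IM\lambda .
\]
Apply Herglotz's theorem to $(F(\lambda)w,w)$ and polarize. By uniqueness the
resulting measures are sesquilinear in the vectors. So there is a weakly
countably additive measure $\Sigma$, whose values are nonnegative operators,
with
\[
 F(\lambda)=\int_\dR\frac{d\Sigma(t)}{t-\lambda},\qquad \Sigma(\dR)\le I .
\]
Put $\Sigma(\{\infty\})=I-\Sigma(\dR)$. Equip the $\cH$-valued simple Borel
functions on $\dR\cup\{\infty\}$ with the nonnegative form
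$(1_\Delta u,1_{\Delta'}v)=(\Sigma(\Delta\cap\Delta')u,v)$, factor out the null
vectors, and complete. The constants form an isometric copy of $\cH$, so the
completion can be written as $\cH\oplus\sK$. Multiplication by $1_\Delta$
defines a projection valued measure $E$ with
$P_\cH E(\Delta)\uphar\cH=\Sigma(\Delta)$. The corresponding selfadjoint
relation has the compressed resolvent $F$. Cut it down to a minimal relation and
write the result as $\Theta_\chi$. By \eqref{main}, $\chi$ is a minimal boundary
relation with Weyl family $\tau$.
\end{proof}

\begin{remark}
No novelty is claimed for this section. The construction of $E$ is Naimark's
dilation \cite{Na2}, and the passage from $\tau$ to the compressed resolvent
$-(\tau(\lambda)+\lambda)^{-1}$ is taken from \cite{DHMS2}.
\end{remark}

\section{Orthogonal couplings}

Part (a) is now a restatement of Lemma~\ref{pull}. Minimality of an extension of
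$A$ always refers to $\sH$.

\begin{theorem}\label{coupling}
Let $\sK$ be a Hilbert space. The formulas
\begin{align}
 \wt A&=\bigl\{\wh f\oplus\wh k\in A^*\oplus\sK^2:\
   \{\wh k,\{\Gamma_0\wh f,-\Gamma_1\wh f\}\}\in\chi\bigr\},\label{coupl}\\
 \chi&=\bigl\{\{\wh k,\{\Gamma_0\wh f,-\Gamma_1\wh f\}\}:\
   \wh f\oplus\wh k\in\wt A\bigr\}\label{chi}
\end{align}
are mutually inverse bijections between the boundary relations
$\chi\subset\sK^2\times\cH^2$ and the selfadjoint extensions $\wt A$ of $A$ in
$\sH\oplus\sK$. Under this correspondence:
\begin{enumerate}
\item[(i)] $\chi$ is a boundary relation for $S^*$, where $S=\wt A\cap\sK^2$;
\item[(ii)] the Weyl family of $\chi$ is
\begin{equation}\label{tau}
 \tau(\lambda)=\bigl\{\{\Gamma_0\wh f,-\Gamma_1\wh f\}:\
 \wh f\oplus\{k,\lambda k\}\in\wt A\text{ for some }k\in\sK\bigr\};
\end{equation}
\item[(iii)] $\chi$ is minimal if and only if $\wt A$ is minimal.
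\end{enumerate}
\end{theorem}

\begin{proof}
Formulas \eqref{coupl} and \eqref{chi} say that
$\wt A=\Lambda^{-1}(\Theta_\chi)$ and $\Theta_\chi=\Lambda(\wt A)$, so
Lemma~\ref{pull} gives the bijection. Taking $\wh f=0$ in \eqref{coupl} yields
$\wt A\cap\sK^2=\ker\chi$, which is (i). Statement (ii) is read off from
\eqref{chi}. Finally, for $\lambda\in\rho(\wt A)$ and $\wh f\in\sH^2$,
\begin{equation}\label{res}
 \wh f\oplus\{k,\lambda k\}\in\wt A\quad\Longleftrightarrow\quad
 f\oplus k=(\wt A-\lambda)^{-1}(f'-\lambda f).
\end{equation}
Together with \eqref{chi} this gives
$\sN_\lambda=P_\sK(\wt A-\lambda)^{-1}\sH$, and (iii) follows.
\end{proof}

\begin{remark}
Lemma~\ref{pull} is the familiar description of canonical extensions by boundary
conditions \cite{GG,Ma}, applied to $A$ as a nondensely defined relation in
$\sH\oplus\sK$. It takes the place of the product theorem
\cite[Theorem~2.13]{DHMS3}.
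\end{remark}

\section{Generalized resolvents and admissibility}

\subsection{The Kre\u{\i}n-Naimark formula}

\begin{theorem}\label{krein}
Let $\wt A$ be a selfadjoint extension of $A$ in $\sH\oplus\sK$, and let $\tau$
be given by \eqref{tau}. Then:
\begin{enumerate}
\item[(i)] for $\lambda\in\rho(\wt A)$ and $h\in\sH$, the problem
\begin{equation}\label{straus}
 \wh f\in A^*,\qquad f'-\lambda f=h,\qquad
 \{\Gamma_0\wh f,-\Gamma_1\wh f\}\in\tau(\lambda)
\end{equation}
has exactly one solution, and $f=\bR_\lambda h$;
\item[(ii)] for $\lambda\in\rho(A_0)\cap\rho(\wt A)$ one has
$(M(\lambda)+\tau(\lambda))^{-1}\in[\cH]$, and \eqref{KN} holds;
\item[(iii)] formula \eqref{KN}, taken on $\cmr$, is a bijection between the
generalized resolvents of $A$ and the Nevanlinna families in $\cH$. Each family
comes from a minimal extension, which is unique up to unitary equivalence.
\end{enumerate}
\end{theorem}

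\begin{proof}
(i) By \eqref{coupl} and Definition~\ref{BR}, the first and last conditions in
\eqref{straus} together mean that $\wh f\oplus\{k,\lambda k\}\in\wt A$ for some
$k$. Now use \eqref{res}.

(ii) By Lemma~\ref{bvp}, the elements $\wh f\in A^*$ with $f'-\lambda f=h$ are
parametrized by $u=\Gamma_0\wh f\in\cH$, and the boundary condition in
\eqref{straus} becomes
\[
 \{u,-\gamma(\bar\lambda)^*h\}\in M(\lambda)+\tau(\lambda).
\]
By (i) exactly one $u$ satisfies it. Since $\gamma(\bar\lambda)^*$ is onto,
$(M(\lambda)+\tau(\lambda))^{-1}$ is an everywhere defined operator. Inserting
$u$ in \eqref{sol} gives \eqref{KN}. Multiply \eqref{KN} by the one-sided
inverses from Lemma~\ref{bvp}. This shows that $(M(\lambda)+\tau(\lambda))^{-1}$
is bounded and is determined by $\bR_\lambda$.

(iii) It was just shown that $\bR_\lambda$ and $\tau(\lambda)$ determine each
other. By Theorems~\ref{real} and~\ref{coupling}, the families $\tau$ which
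occur are exactly the Nevanlinna families, and each occurs for a minimal
$\wt A$. Uniqueness was noted in Section~2.1.
\end{proof}

\begin{remark}
Descriptions of the type \eqref{straus} go back to \v{S}traus \cite{St}. The
step from \eqref{straus} to \eqref{KN} is the usual one; cf.
\cite{DM1,Ma,BHS}.
\end{remark}

\subsection{Admissibility}
Let $\tau$ be a Nevanlinna family, let $\wt A$ be the corresponding minimal
extension, and let $P_\infty$ be the orthogonal projection onto $\mul\wt A$. The
family $\tau$ is called \textit{$\Pi$-admissible} if $\wt A$ is an operator,
that is, if $P_\infty=0$. Since $P_\infty(\wt A-\lambda)^{-1}=0$, minimality
gives
\begin{equation}\label{min}
 \tau\text{ is $\Pi$-admissible}\quad\Longleftrightarrow\quad P_\infty\sH=\{0\}.
\end{equation}
For $\lambda\in\cmr$ write $M=M(\lambda)$ and $\tau=\tau(\lambda)$, and define a
form on $\cH^2$ by
\[
 \omega_\lambda(\wh u,\wh v)=-\bigl(u+(M+\tau)^{-1}(u'-Mu),\;v'-M^*v\bigr).
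\]
The following lemma carries the whole proof of (c).

\begin{lemma}\label{key}
For all $\wh f,\wh g\in A^*$,
\begin{equation}\label{identity}
 \omega_\lambda(\Gamma\wh f,\Gamma\wh g)
 =\bigl(\bR_\lambda(f'-\lambda f)-f,\;g'-\bar\lambda g\bigr).
\end{equation}
Consequently, for fixed $\wh f$ and uniformly for $\wh g$ in the unit ball of
$A^*$,
\begin{equation}\label{limit}
 \lim_{y\uparrow\infty}\frac{\omega_{iy}(\Gamma\wh f,\Gamma\wh g)}{iy}
 =(P_\infty f,g).
\end{equation}
\end{lemma}

\begin{proof}
Put $\wh u=\Gamma\wh f$, $\wh v=\Gamma\wh g$, and $h=f'-\lambda f$. By
\eqref{sol}, $(A_0-\lambda)^{-1}h=f-\gamma(\lambda)u$ and
$\gamma(\bar\lambda)^*h=u'-Mu$. So \eqref{KN} gives
\[
 \bR_\lambda h-f=-\gamma(\lambda)\bigl(u+(M+\tau)^{-1}(u'-Mu)\bigr).
\]
By \eqref{sol} at the point $\bar\lambda$, one has
$\gamma(\lambda)^*(g'-\bar\lambda g)=v'-M^*v$. This proves \eqref{identity}.

By \eqref{infty} the vector $x_y=\bR_{iy}f'-(I+iy\bR_{iy})f$ converges in norm
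to $-P_\sH P_\infty f$. The quotient in \eqref{limit} equals
$(x_y,g')/(iy)-(x_y,g)$, and the claim follows.
\end{proof}

Introduce the $[\cH]$-valued functions
\[
 \Omega_0(\lambda)=-(M+\tau)^{-1},\qquad \Omega_1(\lambda)=M-M(M+\tau)^{-1}M .
\]
Up to sign these are the functions in \eqref{adm}. Indeed, $z=\Omega_1w$ means
that $z=M(w-u)$ and $\{u,z\}\in\tau$ for some $u$, that is,
$\{z,w\}\in\tau^{-1}+M^{-1}$. If $\tau$ is given by a Nevanlinna pair
$\{\Phi,\Psi\}$, then $x\mapsto\{\Phi x,\Psi x\}$ is a bijection of $\cH$ onto
$\tau(\lambda)$. Hence $\Psi+M\Phi$ is bijective, and
\[
 \Omega_0=-\Phi(\Psi+M\Phi)^{-1},\qquad \Omega_1=\Psi(\Psi+M\Phi)^{-1}M,
\]
which are the expressions used in \cite[Theorem~7.5]{DHMS3}.

\begin{theorem}\label{admis}
Let $A$ be a closed symmetric operator with equal, possibly infinite, defect
numbers, and let $\tau$ be a Nevanlinna family. For $j=0,1$ the condition
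\begin{equation}\tag{C$_j$}
 \lim_{y\uparrow\infty}\Omega_j(iy)/y=0
\end{equation}
has the same meaning in the weak and in the strong operator topology, and it
holds if and only if $\mul\wt A\perp\dom A_j$. Moreover:
\begin{enumerate}
\item[(i)] $\tau$ is $\Pi$-admissible if and only if both {\rm(C$_0$)} and
{\rm(C$_1$)} hold;
\item[(ii)] if $A_0$ is an operator, $\Pi$-admissibility is equivalent to
{\rm(C$_0$)};
\item[(iii)] if $A_1$ is an operator, $\Pi$-admissibility is equivalent to
{\rm(C$_1$)}.
\end{enumerate}
\end{theorem}

\begin{proof}
By definition $\omega_\lambda(\{0,u\},\{0,v\})=(\Omega_0(\lambda)u,v)$ and
$\omega_\lambda(\{u,0\},\{v,0\})=(\Omega_1(\lambda)u,v)$. So \eqref{limit} gives
\[
 \lim_{y\uparrow\infty}
 \frac{(\Omega_j(iy)\Gamma_{1-j}\wh f,\Gamma_{1-j}\wh g)}{iy}=(P_\infty f,g),
 \qquad \wh f,\wh g\in A_j .
\]
If (C$_j$) holds weakly, the choice $\wh g=\wh f$ shows that $P_\infty$ vanishes
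on $\dom A_j$. Conversely, let $P_\infty$ vanish on $\dom A_j$. Then the limit
is zero, uniformly for $\wh g$ in the unit ball of $A_j$. By \eqref{trans} and
the open mapping theorem, the image of this ball under $\Gamma_{1-j}$ contains a
ball about $0$ in $\cH$. Hence (C$_j$) holds strongly.

Since $(\dom A^*)^\perp=\mul A=\{0\}$, the subspace
$\dom A_0+\dom A_1=\dom A^*$ is dense in $\sH$. If $A_j$ is an operator, then
$\dom A_j$ is itself dense. Now (i)--(iii) follow from \eqref{min}.
\end{proof}

\begin{remark}
(i) Convergence in norm cannot be required. Take $A=\{\{0,0\}\}$, $\cH=\sH$, and
$\Gamma=I$, so that $M(\lambda)=\lambda$. Let $\tau(\lambda)\equiv B$ be an
unbounded selfadjoint operator. Then $\wt A=-B$ is an operator, while
$\Omega_1(iy)/(iy)=B(B+iy)^{-1}$ has norm $1$ for every $y>0$.

(ii) If $A$ is a relation, the same proof shows that (C$_0$) and (C$_1$)
together are equivalent to $\mul\wt A=\mul A$. Indeed, $\dom A^*$ is dense in
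$\sH\ominus\mul A$, one has $\mul A\subset\mul\wt A$, and $\mul\wt A$ is the
closure of $P_\infty\sH$. For this form of the criterion cf. \cite{Mo}.
\end{remark}

\begin{remark}
It is classical that the linear term of a $Q$-function at infinity detects the
multivalued part of the underlying relation; see \cite{LT}. According to
\cite[Remark~7.6]{DHMS3}, part (ii) of Theorem~\ref{admis} was deduced from
\eqref{KN} in \cite{Ma}, and a criterion equivalent to part (iii) was found in
\cite{DM2}; both proofs are described there as complicated, the first explicitly
as more so than the coupling argument. What is offered as new here is the use of
\eqref{identity} on all of $A^*$. It treats the three parts simultaneously and
does not require $\Omega_j$ to be identified as a Weyl function or a
$Q$-function.
\end{remark}

\subsection{The Langer-Textorius criterion}
Other criteria are obtained by restricting \eqref{limit} to other extensions of
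$A$. For $T\in[\cH]$ put $A_{(T)}=\ker(\Gamma_1-T\Gamma_0)$ and
\[
 Q_T(\lambda)=M-(M-T^*)(M+\tau)^{-1}(M-T).
\]

\begin{corollary}\label{LTcor}
Let $A$ be an operator and suppose that $A_{(T^*)}$ is an operator. Then $\tau$
is $\Pi$-admissible if and only if $(Q_T(iy)u,u)/y\to0$ for all $u\in\cH$, and
in that case $Q_T(iy)/y\to0$ strongly. The assumption on $A_{(T^*)}$ is
fulfilled whenever $\IM(Tu,u)\ne0$ for all $u\neq0$.
\end{corollary}

\begin{proof}
One has $\omega_\lambda(\{u,Tu\},\{v,Tv\})=((Q_T(\lambda)-T^*)u,v)$, and
$\Gamma_0$ maps $A_{(T)}$ onto $\cH$. Exactly as in Theorem~\ref{admis}, each of
the two limit conditions is therefore equivalent to
$P_\infty\dom A_{(T)}=\{0\}$. By Lemma~\ref{pull}, $A_{(T)}^*=A_{(T^*)}$, so
$\dom A_{(T)}$ is dense and \eqref{min} applies.

For the last assertion let $\wh f=\{0,f'\}\in A_{(T^*)}$ and $u=\Gamma_0\wh f$.
Then $0=[\wh f,\wh f]=2i\IM(T^*u,u)$. Hence $u=0$ and $\Gamma\wh f=0$. Thus
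$\wh f\in A$ and $f'=0$.
\end{proof}

For $z_0\in\dC_+$ Green's identity gives
$\IM(M(z_0)u,u)=\IM z_0\,\|\gamma(z_0)u\|^2>0$ when $u\ne0$. So one may take
$T=M(z_0)$, and Corollary~\ref{LTcor} becomes the criterion of Langer and
Textorius \cite{LT}; see \cite[Theorem~7.9]{DHMS3}. For general $T$, the
function $Q_T-T-T^*$ is the one that appears in \cite[Proposition~7.7]{DHMS3}.

\begin{thebibliography}{99}

\bibitem{BDH} D.~Baidiuk, V.~Derkach, and S.~Hassi, \textit{Unitary boundary
pairs for isometric operators in Pontryagin spaces and generalized
coresolvents}, arXiv:2012.13812.

\bibitem{BHS} J.~Behrndt, S.~Hassi, and H.~de Snoo, \textit{Boundary value
problems, Weyl functions, and differential operators}, Monographs in
Mathematics 108, Birkh\"auser, 2020.

\bibitem{DHMS1} V.~Derkach, S.~Hassi, M.~Malamud, and H.~de Snoo,
\textit{Generalized resolvents of symmetric operators and admissibility},
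Methods Funct. Anal. Topology 6 (2000), no.~3, 24--55.

\bibitem{DHMS2} V.~Derkach, S.~Hassi, M.~Malamud, and H.~de Snoo,
\textit{Boundary relations and their Weyl families}, Trans. Amer. Math. Soc. 358
(2006), 5351--5400.

\bibitem{DHMS3} V.~Derkach, S.~Hassi, M.~Malamud, and H.~de Snoo,
\textit{Boundary relations and generalized resolvents of symmetric operators},
Russ. J. Math. Phys. 16 (2009), 17--60. Statement numbers refer to
arXiv:math/0610299.

\bibitem{DM1} V.~Derkach and M.~Malamud, \textit{Generalized resolvents and the
boundary value problems for Hermitian operators with gaps}, J. Funct. Anal. 95
(1991), 1--95.

\bibitem{DM2} V.~Derkach and M.~Malamud, \textit{The extension theory of
Hermitian operators and the moment problem}, J. Math. Sci. 73 (1995), 141--242.

\bibitem{GG} V.~I. Gorbachuk and M.~L. Gorbachuk, \textit{Boundary value
problems for operator differential equations}, Kluwer, 1991.

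\bibitem{Gu} N.~J. Guliyev, \textit{On extensions of symmetric operators},
arXiv:1807.11865.

\bibitem{Kr} M.~G. Kre\u{\i}n, \textit{On Hermitian operators with deficiency
indices one}, Dokl. Akad. Nauk SSSR 43 (1944), 323--326.

\bibitem{KL} M.~G. Kre\u{\i}n and H.~Langer, \textit{Defect subspaces and
generalized resolvents of an Hermitian operator in the space $\Pi_\kappa$},
Funct. Anal. Appl. 5 (1971), 136--146, 217--228.

\bibitem{LT} H.~Langer and B.~Textorius, \textit{On generalized resolvents and
$Q$-functions of symmetric linear relations (subspaces) in Hilbert space},
Pacific J. Math. 72 (1977), 135--165.

\bibitem{Ma} M.~M. Malamud, \textit{On a formula of the generalized resolvents
of a nondensely defined Hermitian operator}, Ukrainian Math. J. 44 (1992),
1522--1547.

\bibitem{Mo} V.~Mogilevskii, \textit{On spectral and pseudospectral functions of
first-order symmetric systems}, arXiv:1407.5398.

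\bibitem{Na1} M.~A. Naimark, \textit{On spectral functions of a symmetric
operator}, Izv. Akad. Nauk SSSR Ser. Mat. 7 (1943), 285--296.

\bibitem{Na2} M.~A. Naimark, \textit{On a representation of additive operator
set functions}, Dokl. Akad. Nauk SSSR 41 (1943), 359--361.

\bibitem{St} A.~V. \v{S}traus, \textit{Generalized resolvents of symmetric
operators}, Izv. Akad. Nauk SSSR Ser. Mat. 18 (1954), 51--86.

\bibitem{Te} G.~Teschl, \textit{Mathematical methods in quantum mechanics}, 2nd
ed., Graduate Studies in Mathematics 157, Amer. Math. Soc., 2014.

\end{thebibliography}

\end{document}
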